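# A short proof of Gardella's regularity theorem for compact group actions of finite Rokhlin dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gardella proved that fixed point algebras and crossed products by compact group actions of finite Rokhlin dimension inherit finite decomposition rank, finite nuclear dimension and, when the towers commute, $\mathcal Z$-stability. We derive all three results, with the same bounds, from two explicit formulas. The first integrates the action along a Rokhlin tower. The second merges two commuting order zero maps on a matrix algebra.

## 1. The theorem

For a C\*-algebra $A$, put $A_\infty=\ell^\infty(A)/c_0(A)$ and $F(A)=A_\infty\cap A'$. A *central sequence* is a bounded sequence representing an element of $F(A)$. An *order zero map* is a completely positive contractive (c.p.c.) map that preserves orthogonality.

Throughout, $\alpha$ is a continuous action of a second countable compact group $G$ on a unital C\*-algebra $A$, and
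$$B=A^\alpha .$$
Let $A_{\infty,\alpha}\subseteq A_\infty$ be the image of the sequences on which $G$ acts continuously in the supremum norm. By definition, $\dim_{\rm Rok}(\alpha)\le d$ if there are equivariant order zero maps, called *towers*,
$$\varphi_0,\dots,\varphi_d\colon C(G)\to A_{\infty,\alpha}\cap A',\qquad \sum_j\varphi_j(1)=1 .$$
Here $G$ acts on $C(G)$ by left translation. The towers *commute* if their ranges do.

**Theorem** (Gardella [G1]). *Suppose that $\dim_{\rm Rok}(\alpha)\le d$.*

*(a) If $\delta$ denotes either decomposition rank or nuclear dimension, then*
$$\delta(A^\alpha)\le \delta(A\rtimes_\alpha G)\le (d+1)(\delta(A)+1)-1 .$$

*(b) If $A$ is separable and $\mathcal Z$-stable and the towers commute, then $A^\alpha$ and $A\rtimes_\alpha G$ are $\mathcal Z$-stable.*

### Previous proofs

The case of finite groups is due to Hirshberg, Winter and Zacharias [HWZ]. For $d=0$, see Hirshberg–Winter [HW], Gardella [G2] and Barlak–Szabó [BS].

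Gardella proves (a) by forming crossed products of order zero maps, applying the Choi–Effros theorem, and perturbing almost order zero maps. For (b), he averages approximately using partitions of unity on $G$, verifies five approximate relations, and then appeals to the gluing results of [HWZ, §5].

Later proofs give more general statements, such as absorption of any strongly self-absorbing algebra.

* Gardella and Lupini [GL] obtain (a) from their order zero dimension of a homomorphism, using model theory. They obtain (b) from an equivariant version of the Dadarlat–Winter trivialization theorem for $C(X)$-algebras.
* Gardella, Hirshberg and Santiago [GHS] treat commuting towers and finite-dimensional $G$. They approximate the crossed product by a C\*-bundle over the orbit space of a universal free $G$-space, and apply permanence theorems for bundles.
* Szabó [S] and Cao, Fang and Wu [CFW] develop theories that also cover noncompact groups.

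### What is new

The contribution is the proof, which makes three simplifications.

1. **One family of maps proves both parts.** Each tower gives an exactly order zero map $\Phi_j\colon A\to B_\infty$. The key observation is that, for commuting towers, these maps preserve central sequences. This replaces the approximate averaging of [G1] and the bundle theory of [GL, GHS].
2. **The gluing is a closed formula.** It is verified by one matrix computation (Lemma 3). We quote no gluing lemma and no absorption theorem for bundles or extensions.
3. **All the work is done in unital fixed point algebras.** The statements about crossed products then follow together from the Peter–Weyl theorem.

For $d=0$, the map $\Phi_0$ is the splitting of [BS, Theorem 4.6]; see also [G2]. The way such maps give dimension bounds in Section 4 is the principle behind [HWZ, G1, GL], written out directly. The idea of merging commuting order zero maps comes from [HWZ, §5]. Our formula for it is modelled on the "partial swap" of quantum information theory [ADO]. None of the results of these papers is assumed.

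Section 7, which is not part of the proof, records a by-product. Combined with a recent preprint [O], the maps $\Phi_j$ remove the commutation hypothesis from (b).

## 2. Standard facts

We use the following general facts. None involves a group action.

**(F1)** Order zero maps $\phi\colon D\to C$ are exactly the maps $\phi(x)=\rho(\iota\otimes x)$, where $\rho\colon C_0(0,1]\otimes D\to C$ is a homomorphism and $\iota(t)=t$ [WZ1]. For unital $D$, they are therefore the c.p.c. maps with $\phi(x)\phi(y)=\phi(1)\phi(xy)$. We write $\phi^{1/2}(x)=\rho(\iota^{1/2}\otimes x)\in C^*(\phi(D))$. Order zero maps with finite-dimensional domain lift along quotient maps, because cones over finite-dimensional algebras are projective [L, Chapter 10].

**(F2)** The property $\delta\le n$ passes to matrix algebras, corners, and closures of increasing unions [KW, §3], [WZ2, §2]. Separability is not needed here, since every countable set lies in a separable subalgebra of no larger dimension. Among separable algebras, $\mathcal Z$-stability passes to the same three constructions [TW1, §3].

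**(F3)** The algebra $\mathcal Z$ is the closure of an increasing union of unital dimension drop subalgebras $Z_{p,q}$ with $p,q\ge2$ [JS]. A separable unital algebra $C$ is $\mathcal Z$-stable if and only if each of these $Z_{p,q}$ admits a unital homomorphism to $F(C)$ [TW1, Theorem 2.2], [TW2, Proposition 2.2].

**(F4)** A *$(p,q)$-pair* in a unital algebra $C$ is a pair of order zero maps $\theta\colon M_p\to C$ and $\eta\colon M_q\to C$ with commuting ranges. Its *mass* is $\theta(1)+\eta(1)$. Unital homomorphisms $Z_{p,q}\to C$ correspond to $(p,q)$-pairs of mass $1$ [RW, Proposition 2.5].

## 3. Integrating along a tower

Think of $\varphi_j$ as an operator-valued measure on $G$. The following lemma makes sense of the formula
$$\Phi_j(a)=\int_G\alpha_g(a)\,d\varphi_j(g).$$

**Lemma 1.** *There are order zero maps $\Phi_0,\dots,\Phi_d\colon A\to B_\infty\subseteq A_\infty$ such that:*

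*(i) $\sum_j\Phi_j(b)=b$ for all $b\in B$;*

*(ii) $\Phi_j(A)\subseteq C^*(A,\varphi_j(C(G)))$;*

*(iii) $\|[\Phi_j(a_m),c]\|\to0$ for every central sequence $(a_m)$ in $A$ and every $c\in A$.*

*Proof.* The homomorphism associated with $\varphi_j$ by (F1) has range commuting with $A$. Multiplying it by the inclusion of $A$ and using (F1) again, we get an order zero map
$$T_j\colon C(G,A)=C(G)\otimes A\to A_{\infty,\alpha},\qquad T_j(f\otimes a)=\varphi_j(f)a .$$
This is an $A$-bimodule map, and it is equivariant for the action $(g\cdot\xi)(h)=\alpha_g(\xi(g^{-1}h))$.

Put $\hat a(g)=\alpha_g(a)$. Then $a\mapsto\hat a$ is a homomorphism from $A$ to the fixed points of $C(G,A)$. Hence
$$\Phi_j(a):=T_j(\hat a)$$
defines an order zero map into the fixed points of $A_{\infty,\alpha}$. These fixed points lie in $B_\infty$: averaging a $G$-continuous representative over $G$ preserves its class and puts its entries in $B$.

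For $b\in B$ we have $\hat b=1\otimes b$, which gives (i). Property (ii) is clear. Finally,
$$\|[\Phi_j(a_m),c]\|=\|T_j([\hat a_m,1\otimes c])\|\le\max_{g\in G}\|[a_m,\alpha_{g^{-1}}(c)]\| .$$
This tends to $0$ because $(a_m)$ is bounded and central and the orbit of $c$ is compact. ∎

## 4. The dimension of the fixed point algebra

**Proposition 2.** $\delta(B)\le(d+1)(\delta(A)+1)-1$.

*Proof.* Assume $n=\delta(A)<\infty$. Fix a finite set $S\subseteq B$ and $\varepsilon>0$. By the definition of $\delta$, there are a finite-dimensional algebra $E=E_0\oplus\dots\oplus E_n$ and maps
$$A\xrightarrow{\ \psi\ }E\xrightarrow{\ \sigma\ }A$$
such that $\psi$ is c.p.c., each $\sigma|_{E_i}$ is order zero, and $\|\sigma\psi(b)-b\|<\varepsilon$ for $b\in S$. For decomposition rank, $\sigma$ is also contractive.

Define $\psi'\colon B\to E^{\oplus(d+1)}$ and $\tau\colon E^{\oplus(d+1)}\to B_\infty$ by
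$$\psi'(b)=(\psi(b),\dots,\psi(b)),\qquad \tau(x_0,\dots,x_d)=\sum_j\Phi_j(\sigma(x_j)).$$
The map $\Phi=\sum_j\Phi_j$ is unital and completely positive, and it fixes $B$. Therefore
$$\|\tau\psi'(b)-b\|=\|\Phi(\sigma\psi(b)-b)\|<\varepsilon\quad(b\in S),\qquad \|\tau(1)\|=\|\Phi(\sigma(1))\|\le\|\sigma\| .$$

The map $\tau$ is order zero on each of the $(d+1)(n+1)$ summands $E_i$. Lifting these restrictions by (F1) gives maps $\tau_m\colon E^{\oplus(d+1)}\to B$ that represent $\tau$ and are order zero on the same summands. For large $m$, the pair $(\psi',\tau_m)$ is the approximation required for nuclear dimension. For decomposition rank, divide $\tau_m$ by $\max(1,\|\tau_m(1)\|)$, which tends to $1$. ∎

## 5. $\mathcal Z$-stability of the fixed point algebra

**Lemma 3.** *Let $\phi,\psi\colon M_r\to C$ be order zero maps with commuting ranges and $\phi(1)+\psi(1)\le1$. Then there is an order zero map $\phi\boxplus\psi\colon M_r\to C^*(\phi(M_r),\psi(M_r))$ whose value at $1$ is $\phi(1)+\psi(1)$.*

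*Proof.* Let $w\in M_r\otimes M_r$ be the flip, a self-adjoint unitary with $w(x\otimes1)w=1\otimes x$. Define a linear map $\mu$ on $M_r\otimes M_r$ by $\mu(x\otimes y)=\phi^{1/2}(x)\psi^{1/2}(y)$, and put
$$(\phi\boxplus\psi)(x)=\phi(x)+\psi(x)+i\,\mu([w,x\otimes1]).$$
The value at $1$ is as claimed.

Complete positivity and order zero can be checked in each irreducible representation of $C^*(\phi(M_r),\psi(M_r))$. There the central elements $\phi(1)$ and $\psi(1)$ are scalars $s$ and $t$. If $st=0$, our map is $\phi$ or $\psi$. Otherwise $\phi/s$ and $\psi/t$ are commuting unital representations. They define a representation $\pi$ of $M_r\otimes M_r$, and $\mu=\sqrt{st}\,\pi$. Thus
$$(\phi\boxplus\psi)(x)=\pi\big(s(x\otimes1)+t(1\otimes x)+i\sqrt{st}\,[w,x\otimes1]\big)=\pi\big(u(x\otimes1)u^*\big),$$
where $u=\sqrt s+i\sqrt t\,w$. Since $u^*u=s+t$, this is $s+t$ times a homomorphism. ∎

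We also need the usual diagonal argument.

**Lemma 4.** *Let $B$ and $D$ be separable and unital. If there is a unital homomorphism $\pi\colon D\to(B_\infty)_\infty\cap B'$, then there is a unital homomorphism $D\to F(B)$.*

*Proof.* For each $z$ in a countable dense unital $\mathbb Q[i]$-\*-subalgebra of $D$, represent $\pi(z)$ by a double sequence $(z_{m,n})$ in $B$ bounded by $\|z\|$. Being a unital homomorphism that commutes with a countable dense subset of $B$ amounts to countably many relations. Their norm errors $e_k(m,n)$ satisfy $\lim_m\limsup_n e_k(m,n)=0$. Choose $(m_l,n_l)$ with $e_k(m_l,n_l)<1/l$ for all $k\le l$. Then $z\mapsto(z_{m_l,n_l})_l$ extends by continuity to the required homomorphism. ∎

**Proposition 5.** *If $A$ is separable and $\mathcal Z$-stable and the towers commute, then $B$ is $\mathcal Z$-stable.*

*Proof.* Put $N=C^*(\Phi_0(A),\dots,\Phi_d(A))$. By Lemma 1(i), $B\subseteq N\subseteq B_\infty$.

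*Step 1: each $\Phi_j\colon A\to N$ preserves central sequences.* Let $C$ be the C\*-algebra generated by $A$ and all the towers. It contains $N$ by Lemma 1(ii). Each tower has commutative range, by (F1), and commutes with $A$ and with the other towers. So the towers are central in $C$.

If $(a_m)$ is central in $A$, then $\Phi_j(a_m)$ commutes with the towers, and it asymptotically commutes with $A$ by Lemma 1(iii). Hence $(\Phi_j(a_m))$ is central in $C$, and so in $N$. Applied termwise, $\Phi_j$ therefore gives an order zero map $F(A)\to F(N)$.

*Step 2: commuting pairs.* Fix $(p,q)$ as in (F3), and take a $(p,q)$-pair of mass $1$ in $F(A)$. Its image under $\Phi_j$ is a pair $(\theta_j,\eta_j)$ in $F(N)$ whose mass is the constant sequence $\Phi_j(1)$.

Passing to a subsequence defines an endomorphism of $F(N)$ that fixes constant sequences. It therefore turns $(\theta_j,\eta_j)$ into another pair of the same mass. Given finitely many central sequences $x$ and finitely many bounded sequences $y$ in $N$, we can choose $k_1<k_2<\cdots$ with $\|[x_{k_m},y_m]\|<1/m$ for all of them. Do this successively for $j=1,\dots,d$. Let the $x$ represent the images of the matrix units under the $j$th pair, and the $y$ their images under the earlier pairs. We may then assume that different pairs have commuting ranges.

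*Step 3: merging.* Apply Lemma 3 from left to right to form
$$\theta=\theta_0\boxplus\dots\boxplus\theta_d,\qquad \eta=\eta_0\boxplus\dots\boxplus\eta_d .$$
The range of $\theta$ lies in the algebra generated by the ranges of the $\theta_j$, and likewise for $\eta$. So $(\theta,\eta)$ is a $(p,q)$-pair, and its mass is $\sum_j\Phi_j(1)=1$. By (F4) it gives a unital homomorphism
$$Z_{p,q}\to F(N)\subseteq(B_\infty)_\infty\cap B' .$$
Lemma 4 and (F3) finish the proof. ∎

## 6. Proof of the Theorem

Let $\mathcal K=\mathcal K(L^2(G))$, let $\lambda$ be the left regular representation, and put $\beta=\alpha\otimes\operatorname{Ad}\lambda$. We use the classical identification
$$A\rtimes_\alpha G\cong(A\otimes\mathcal K)^\beta .$$
To recall why it holds, note that the regular representation, which is faithful since $G$ is compact, sends $f\in C(G,A)$ to the integral operator with kernel $k(s,t)=\alpha_s(f(s^{-1}t))$. These are exactly the $\beta$-invariant continuous kernels. Averaging over $G$ shows that they are dense in $(A\otimes\mathcal K)^\beta$.

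By the Peter–Weyl theorem, there are finite-rank projections $p_1\le p_2\le\cdots$ that commute with $\lambda$ and tend strongly to $1$. We take $p_1$ to be the projection onto the constant functions. Each $A_n=A\otimes p_n\mathcal Kp_n$ is a $\beta$-invariant matrix algebra over $A$. It has towers $f\mapsto\varphi_j(f)\otimes p_n$, and these commute if the $\varphi_j$ do.

By (F2) and Proposition 2 applied to $A_n$,
$$\delta(A_n^\beta)\le(d+1)(\delta(A)+1)-1 .$$
Under the hypotheses of (b), Proposition 5 shows that $A_n^\beta$ is $\mathcal Z$-stable.

The algebra $A_n^\beta$ is the corner of $(A\otimes\mathcal K)^\beta$ cut out by $1\otimes p_n$. These corners increase and have dense union, and the first of them is $A^\alpha$. Both (a) and (b) now follow from (F2). ∎

## 7. A by-product: noncommuting towers

Gardella asks in [G1, §4] whether (b) needs commuting towers. A recent preprint [O, Theorem 1.1] proves the Kirchberg–Rørdam character criterion: for a free ultrafilter $\omega$, a nonzero separable unital C\*-algebra $B$ is $\mathcal Z$-stable if and only if $B_\omega\cap B'$ has no characters. This is much deeper than anything used above. Together with Lemma 1 it answers the question.

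**Corollary** (assuming [O, Theorem 1.1]). *Part (b) holds without the hypothesis that the towers commute.*

*Proof.* By Lemma 1(iii), each $\Phi_j$ induces an order zero map $F(A)\to(B_\infty)_\infty\cap B'$. Compose these maps with a $(p,q)$-pair of mass $1$ in $F(A)$, where $p,q\ge2$. This gives finitely many order zero maps on $M_p$ and $M_q$ whose values at the unit sum to $1$.

Let $D$ be the separable unital algebra that their ranges generate. By (F1), an order zero map $M_r\to\mathbb C$ vanishes when $r\ge2$, so $D$ has no characters. By Lemma 4, $D$ maps unitally to $F(B)$, and hence to $B_\omega\cap B'$. Thus $B_\omega\cap B'$ has no characters, and $B$ is $\mathcal Z$-stable. Section 6 now applies unchanged. ∎
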